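\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal second-order statistics of defect-mediated turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the high-frequency power spectrum of the number of defects in
a two-dimensional turbulent medium. If the increments of the field grow
with the time lag as $\tau^H$, the spectrum decays as $f^{-1-H}$ with a
negative correction of order $f^{-1-5H/3}$, and both amplitudes are
local averages of the field. The derivation uses only regularity and
non-degeneracy conditions, which we verify for any smooth medium
observed with arbitrarily weak noise. In smooth media the correction
reflects a divergence, with exponent $-1/3$, of the rate at which
annihilations follow creations. Markovian birth-death models cannot
reproduce it. We also show that local deterministic chaos can generate
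the spectral exponent $3/2$ over arbitrarily many decades.
\end{abstract}

\pacs{47.54.+r, 82.40.Ck, 05.40.-a}

\maketitle

In many extended systems far from equilibrium, order is destroyed by
phase singularities that keep appearing and disappearing in pairs
\cite{coullet89}. This defect-mediated turbulence occurs in liquid
crystals \cite{rehberg89}, inclined fluid layers \cite{daniels02}, the
Belousov-Zhabotinsky reaction \cite{ouyang96} and surface catalysis
\cite{beta06}. The number of defect pairs $n(t)$ is measurable in all
of them, and one would like to know which of its properties are
independent of the medium.

Gil, \emph{et al.} \cite{gil90} modeled $n(t)$ as a Markovian
birth-death process and obtained its stationary distribution. Later work
adapted the rates to boundaries and to other creation mechanisms
\cite{daniels02,davidsen08,krefting10}. Davidsen and Kapral
\cite{davidsen03} turned to the power spectrum of $n(t)$. Their
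simulations gave a decay $f^{-\gamma}$ at intermediate frequencies, with
$\gamma=1.9$ for the complex Ginzburg-Landau equation (CGLE), but $1.43$
and $1.60$ for the locally chaotic Willamowski-R\"ossler (WR) model and
$1.40$ for the autocatalator. They traced the anomaly to correlations
between creation and annihilation, and concluded that second-order
statistics lie outside any universal description. Defect histories have
also been characterized through their space-time loops \cite{granzow01}
and, in optics, their persistence \cite{deangelis17}. For Gaussian
fields, Berry and Dennis \cite{berry00} computed the statistics of vortex
lines and the rates of their topological events, and Cadiou, \emph{et
al.} \cite{cadiou20} obtained the density and clustering of mergers of
critical points. To our knowledge, the spectrum of $n(t)$ has not been
derived from the underlying field.

In this Letter, we derive its first two high-frequency terms without
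assuming Gaussian statistics or independent defects. Both exponents are
fixed by the temporal roughness of the field alone, so that second-order
statistics at short times do have a universal description. We also
identify a correlation between creation and annihilation that is common
to oscillatory and chaotic media, and construct a deterministic medium
in which $\gamma=3/2$ can be established analytically.

We consider a complex amplitude $A({\bf r},t)$, stationary in time, on a
periodic domain of size $L^2$. In a chaotic medium $A$ is measured from a
center of rotation, as in Ref.~\cite{davidsen03}. The defects are the
$2n$ zeros of $A$, and the spectrum is determined by
\begin{equation}
V(\tau)=\langle [n(\tau)-n(0)]^2\rangle .
\end{equation}
Since $V$ involves only two snapshots, we may join them by any smooth
path $F({\bf r},s)$, $0\le s\le\sigma$. If the medium is smooth in time
we take $F=A$, $\sigma=\tau$ and $H=1$. If its increments are of size
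$\tau^H$ with $0<H<1$, we take $\sigma=\tau^H$ and
\begin{equation}
F({\bf r},s)=A({\bf r},0)+\frac{s}{\sigma}
[A({\bf r},\tau)-A({\bf r},0)] .
\label{path}
\end{equation}
Below, the subscripts $x,y,s$ denote derivatives, $a\times b={\rm
Im}(\bar a b)$, delta functions of complex arguments are
two-dimensional, and $\lesssim$ omits constant factors.

To state the assumptions, take two points $({\bf r}_1,s_1)$ and $({\bf
r}_2,s_2)$ with spatial distance $\ell$ and delay $\theta=s_2-s_1\ge0$.
Let the $x$ axis point from ${\bf r}_1$ to ${\bf r}_2$, at an angle
$\varphi$ to a fixed direction. For $U=F(\cdot,s_1)$ define the divided
differences \cite{divided} $u,b,p,q,w,m$ by
\begin{gather}
U({\bf r}_1)=u,\qquad U({\bf r}_2)=u+\ell b,\nonumber\\
U_x=b\pm\ell p+\ell^2q,\qquad U_y=w\pm\ell m .
\label{dd}
\end{gather}
Here and below the upper sign refers to the second point and the lower
sign to the first. Let $v,v_x,v_y$ be the value and derivatives of
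$[F(\cdot,s_2)-U]/\theta$ at ${\bf r}_2$, and put
$z=(u,b,p,q,w,m,v,v_x,v_y)$. At $\ell=\theta=0$ this vector becomes
\begin{equation*}
\left(F,F_x,\tfrac12F_{xx},\tfrac1{12}F_{xxx},F_y,\tfrac12F_{xy},
F_s,F_{sx},F_{sy}\right).
\end{equation*}
Finally, let $R$ be one plus the maximum modulus of $F$ and of its
derivatives up to fourth order.

We assume that $z$ has a probability density $\Pi(z)$ with the following
properties, the constants being uniform in the two points and in small
$\sigma$: (i) $\Pi(z)\langle R^k|z\rangle$ is bounded for each $k$; (ii)
$\Pi$ is Lipschitz continuous in $z$, $\ell$, $s_1$, $s_2$ and $\sigma$;
(iii) the conditional law of $F$ given $z$ varies continuously with $z$
and the points. The last is the usual condition for the Kac-Rice formulas
\cite{kacrice}. Classes of media that satisfy (i)--(iii) are given after
the derivation. Since $|z_j|\lesssim R$, condition (i) implies
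\begin{equation}
\Pi(z)\langle R^k|z\rangle\lesssim\prod_{j=1}^{9}(1+|z_j|)^{-4},
\label{weight}
\end{equation}
and the same with any higher power. Averages with the limit of $\Pi$ for
$\ell,\sigma\to0$ are written $\langle\cdot\rangle_0$. In a smooth
medium they are ordinary one-point averages, with $v=\partial_tA$.

Let $g_{+-}\,ds_1ds_2$ be the mean number of pairs formed by a creation
in $ds_1$ and a later annihilation in $ds_2$, anywhere in the domain, and
define $g_{++}$, $g_{--}$ and $g_{-+}$ likewise. Our main result is that,
as $\sigma\to0$,
\begin{equation}
g_{+-}=[\kappa+o(1)]\,\theta^{-1/3},
\label{g}
\end{equation}
while the other three densities are $o(\theta^{-1/3})$, and that
\begin{equation}
V=\alpha\,\sigma-\tfrac95\,\kappa\,\sigma^{5/3}+o(\sigma^{5/3}).
\label{V}
\end{equation}
The amplitudes are
\begin{align}
\alpha&=\big\langle\!\big\langle\,|A_{xx}\times A_y|\,|\beta|\,
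\big\rangle\!\big\rangle,\label{alpha}\\
\kappa&=12^{-1/3}\big\langle\!\big\langle\,\delta(A_{xx}\times A_y)\,
|\chi|^{4/3}|\beta|^{5/3}\big\rangle\!\big\rangle,\label{kappa}
\end{align}
where
\begin{gather*}
\beta=v\times A_y,\qquad
\chi=A_{xxx}\times A_y+3A_{xx}\times A_{xy},\\
\langle\!\langle X\rangle\!\rangle=\int d^2r\int_0^\pi d\varphi\,
\langle\delta(A)\delta(A_x)X\rangle_0 .
\end{gather*}
Both are strictly positive if the limiting density is.

The exponent in Eq.~(\ref{g}) has a geometric meaning. The delta
functions in Eq.~(\ref{kappa}) select cusps of the map ${\bf r}\mapsto A$
\cite{cusp}, near which the defects obey $\chi x^3/6-\mu x+\beta s=0$
with a small parameter $\mu$. For $\mu\chi>0$ the world line is S-shaped.
A pair is born next to an existing defect, and one of its members
annihilates that defect after a delay $\theta\propto|\mu|^{3/2}$. A
smooth distribution of $\mu$ then gives
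$d\mu\propto\theta^{-1/3}d\theta$. The derivation that follows does not
rely on this picture, and it bounds all other configurations as well.

Creations and annihilations are the zeros of $(F,J)$, where $J=F_x\times
F_y$. At such an event the Jacobian of $(F,J)$ with respect to $(x,y,s)$
is
\begin{equation}
K=J_x\,F_y\times F_s-J_y\,F_x\times F_s .
\label{K}
\end{equation}
If $x$ is the null direction of $\nabla F$, then $K=(F_{xx}\times
F_y)(F_y\times F_s)$. With the event at the origin, the nearby zeros
satisfy $x^2\simeq2s\,(F_y\times F_s)/(F_{xx}\times F_y)$. Thus $K>0$ for
a creation and $K<0$ for an annihilation (cf.\ Ref.~\cite{cadiou20}), and
$n(\tau)-n(0)=\sum{\rm sgn}\,K$. Squaring gives
\begin{equation}
V=\nu+2\!\!\iint\limits_{s_1<s_2}\!\!
(g_{++}+g_{--}-g_{+-}-g_{-+})\,ds_1ds_2,
\label{split}
\end{equation}
where $\nu=\int ds\,d^2r\,\langle\delta(F)\delta(J)|K|\rangle$ is the
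mean number of events. Singular value decomposition of $\nabla F$ shows
that $\delta(J)=\int_0^\pi d\varphi\,\delta(F_x)$, so replacing $\Pi$ by
its limit turns $\nu$ into $\alpha\sigma$. The error in $\Pi$ is
$O(\sigma)$ by (ii) and decays faster than any power of $|z|$ by (i). It
is therefore at most $\sigma^{9/10}$ times a rapidly decaying function,
and
\begin{equation}
\nu=\alpha\sigma+O(\sigma^{19/10}).
\label{nu}
\end{equation}

The sum of the four densities $g$ is $\int
d^2r_1\,d\varphi\,\ell\,d\ell\,\rho$, where
\begin{equation}
\rho=\langle\delta(F_1)\delta(J_1)\delta(F_2)\delta(J_2)\,
|K_1K_2|\rangle
\label{rho}
\end{equation}
and the indices label the two points. Each $g$ is obtained by restricting
the signs of $K_1$ and $K_2$. Because $(F,J)$ vanishes at both points,
its derivative along the segment joining them is $O(R^2(\ell+\theta))$.
Hence
\begin{equation}
|K_i|\lesssim R^6(\ell+\theta).
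\label{Kbound}
\end{equation}
All powers of $R$ are absorbed by Eq.~(\ref{weight}).

Pairs with $\ell<\theta$ are negligible. Since $F_1=u$ and $F_2=u+\ell
b+\theta v$, integration over $u$ and $v$ gives a factor $\theta^{-2}$.
Integrating $\delta(J_2)$ over $v_x$ gives at most a constant times
$\theta^{-1}|w+\ell m+\theta v_y|^{-1}$, whose weighted integral over
$v_y$ is $O(\theta^{-2})$. Integrating $\delta(J_1)$ over $b$ gives
$|w-\ell m|^{-1}$, whose weighted integral over $w$ is $O(1)$. With
Eq.~(\ref{Kbound}) we find $\rho\lesssim\theta^{-2}$. The region has area
$\pi\theta^2$, so it contributes $O(1)$ to each $g$.

For $\ell>\theta$ we use $\delta(F_1)\delta(F_2)$ to set $u=0$ and
$b=-\theta v/\ell$, which gives a factor $\ell^{-2}$. The gradients at
the two points are then $F_x=\pm\ell P+\ell^2Q$ and $F_y=W\pm\ell M$,
with
\begin{align*}
P&=p+\frac{\theta v_x}{2\ell},&
Q&=q-\frac{\theta}{\ell^3}\Big(v-\frac{\ell v_x}{2}\Big),\\
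W&=w+\frac{\theta v_y}{2},&
M&=m+\frac{\theta v_y}{2\ell}.
\end{align*}
It follows that $J=\pm\ell E+\ell^2E'$, where
\begin{equation*}
E=P\times W+\ell^2Q\times M,\quad E'=Q\times W+P\times M .
\end{equation*}
Therefore, exactly,
\begin{equation}
\ell^3\rho=\frac12\int dz'\,\Pi(z)\,\delta(E)\delta(E')
\Big\langle\frac{|K_1K_2|}{\ell^2}\Big|z\Big\rangle,
\label{exact}
\end{equation}
where $z'$ denotes the seven remaining variables. By Eq.~(\ref{Kbound}),
the factor multiplying the delta functions obeys the bound
(\ref{weight}).

The quantities $E$ and $E'$ are real linear forms in $(W,M)$. Their Gram
determinant is
\begin{align*}
G&=(|P|^2-\ell^2|Q|^2)^2+(1+\ell^2)^2(P\times Q)^2\\
&\ge|P|^2\,|Q|\,\big||P|-\ell|Q|\big|\,|\sin\psi|,
\end{align*}
where $\psi$ is the angle between $P$ and $Q$. The weight (\ref{weight})
has a uniformly bounded integral over any plane in $(w,m)$ space, so the
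integral over $w$ and $m$ is $O(G^{-1/2})$. In polar coordinates,
\begin{equation}
\frac{d^2P}{G^{1/2}}\le
\frac{d|P|\,d\psi}
{|Q|^{1/2}\,\big||P|-\ell|Q|\big|^{1/2}\,|\sin\psi|^{1/2}} .
\label{polar}
\end{equation}
The weight of $p$ is at most $(1+||P|-|P_0||)^{-4}$ with $P_0=\theta
v_x/2\ell$, so the integral over $p$ is $O(|Q|^{-1/2})$, uniformly in
$P_0$. Integrating this over $q$ gives $O(1)$, whereas integrating it
first over $v$ gives $O((\ell^3/\theta)^{1/2})$. In terms of
$\xi=\ell/\theta^{1/3}$,
\begin{equation}
\ell^3\rho\lesssim\min(1,\xi^{3/2}).
\label{dom}
\end{equation}
Now $\rho\,\ell\,d\ell=\theta^{-1/3}(\ell^3\rho)\,\xi^{-2}d\xi$, and
$\xi^{-2}\min(1,\xi^{3/2})$ is integrable on $(0,\infty)$. By dominated
convergence, the limit of $\theta^{1/3}g$ can be taken at fixed $\xi$.

In this limit $\theta=O(\ell^3)$, and the constraints become
\begin{equation}
p\times w=0,\qquad \chi/12=\beta/\xi^3,
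\label{constraints}
\end{equation}
where $\chi=12(q\times w+p\times m)$ and $\beta=v\times w$ agree with the
earlier definitions. To evaluate $K$, note that $J(\cdot,s_1)$ is zero at
${\bf r}_1$ and $O(\ell^3)$ at ${\bf r}_2$. Thus $J_x=\pm\ell
J_{xx}/2+O(\ell^2)$, and at the two points
\begin{align*}
J_x&=\pm\ell\,(6q\times w+4p\times m)+O(\ell^2),\\
J_y&=2m\times w+O(\ell),\qquad F_x=\pm\ell p+O(\ell^2).
\end{align*}
Also $F_y=w+O(\ell)$ and $F_s=v+O(\ell)$, and all error constants are
polynomial in $R$. We insert these in Eq.~(\ref{K}) and use the identity
\begin{equation*}
(m\times w)(p\times v)=(p\times m)\beta+(m\times v)(p\times w),
\end{equation*}
whose last term is $O(\ell^2)$ when $E=0$. The result is
\begin{equation}
K_1=\tfrac12\ell\chi\beta+O(\ell^2),\quad
K_2=-\tfrac12\ell\chi\beta+O(\ell^2).
\label{Klimit}
\end{equation}
Equation~(\ref{constraints}) forces $\chi\beta\ge0$. Only a creation
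followed by an annihilation therefore survives in the limit.

The limit may be taken inside the integral (\ref{exact}). For $P\ne0$ the
plane $E=E'=0$ converges, and so does the integral over it, by (ii) and
Eqs.~(\ref{weight}) and (\ref{Klimit}). The remaining integrand is
uniformly integrable, since the singular factor in Eq.~(\ref{polar})
still has a bounded weighted integral when raised to the power $3/2$.
Hence $\theta^{1/3}g_{+-}$ tends to
\begin{multline*}
\frac18\int d^2r\int_0^{2\pi}\!d\varphi\int_0^\infty\frac{d\xi}{\xi^2}\,
\Big\langle\delta(u)\delta(b)\delta(p\times w)\\
\cdot\,\delta\Big(\frac{\chi}{12}-\frac{\beta}{\xi^3}\Big)
\chi^2\beta^2\Big\rangle_0 .
\end{multline*}
The $\xi$ integral equals $4|\chi|^{-2/3}|12\beta|^{-1/3}$ if
$\chi\beta>0$ and vanishes otherwise. Under $\varphi\to\varphi+\pi$,
$\chi$ is even and $\beta$ is odd, so the sign restriction halves the
range of $\varphi$. With $\delta(p\times w)=2\delta(A_{xx}\times A_y)$ we
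arrive at Eqs.~(\ref{g}) and (\ref{kappa}). The argument applies to every
sequence with $0\le s_1<s_2\le\sigma\to0$, so the convergence is uniform.
Equation~(\ref{V}) now follows from Eqs.~(\ref{split}) and (\ref{nu}),
because
$\int_0^\sigma(\sigma-\theta)\theta^{-1/3}d\theta=\frac9{10}\sigma^{5/3}$.

A term $|\tau|^a$ in $V$ corresponds to a term $C_a\omega^{-1-a}$ in the
two-sided spectrum, where $\omega=2\pi f$ and $C_a=\Gamma(1+a)\sin(\pi
a/2)$. After averaging over frequency bands \cite{bands}, Eq.~(\ref{V})
gives
\begin{equation}
S=\frac{C_H\,\alpha}{\omega^{1+H}}
-\frac95\,\frac{C_{5H/3}\,\kappa+o(1)}{\omega^{1+5H/3}} .
\label{S}
\end{equation}
The leading exponent $\gamma=1+H$ is the analog for defects of the rule
known for the sign of a scalar signal \cite{sreenivasan06}. In a smooth
medium $\alpha=2c$, where $c$ is the mean rate of pair creation, and
\begin{equation}
S=\frac{2c}{\omega^2}-\frac{\Gamma(2/3)\,\kappa+o(1)}{\omega^{8/3}} .
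\label{Ssmooth}
\end{equation}
The second term can be isolated through the covariance of successive
increments of $n$, which is
\begin{equation}
\tfrac12V(2\tau)-V(\tau)\simeq
-\tfrac95\,(2^{2/3}-1)\,\kappa\,\tau^{5/3}.
\label{test}
\end{equation}
For a stationary birth-death process with finite moments and polynomially
bounded rates, this covariance is $O(\tau^2)$. When $\kappa>0$, no choice
of such rates reproduces the second-order statistics of $n(t)$.

We now verify the assumptions. Let $A_0$ be any stationary field whose
space-time derivatives are bounded up to fifth order. By parabolic
regularity this includes every bounded stationary state of the CGLE, the
WR model and the autocatalator. Suppose that the observed field is
$A=A_0+\eta$, where $\eta$ is an independent Gaussian noise of
arbitrarily small amplitude. The noise does not enter the dynamics and
amounts to a slight jitter of the center of rotation. We take its real
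Fourier amplitudes to be independent, with time correlation $e^{-t^2}$,
and present for the wave vectors $2\pi(k_1,k_2)/L$ with $|k_i|\le N$,
where $N\ge2$.

Cubic polynomials in the two fundamental Fourier exponentials can match
any values and gradients at two distinct points, and any derivatives up
to third order at one point. The variables $u,b,p,q,w,m$ of $\eta$ are
therefore non-degenerate for every $\ell\ge0$. In each mode,
\begin{equation}
v=-\frac{1-e^{-\theta^2}}{\theta}\,U
+\frac{(1-e^{-2\theta^2})^{1/2}}{\theta}\,U',
\label{regress}
\end{equation}
where $U'$ is an independent copy of $U$. Both coefficients are smooth
for $\theta\ge0$, and the second does not vanish. By compactness the
vector $z$ of the noise has a uniformly positive definite covariance,
which depends smoothly on the points. Thus $\Pi$ is an average of
Gaussian densities whose centers, the vectors $z$ of $A_0$, are bounded
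and Lipschitz in the points. This proves (ii) and shows that $\Pi>0$.
Given $A_0$ and $z$, the noise is affine in $z$ up to an independent
Gaussian remainder. This gives (iii), and also $\langle
R^k|z,A_0\rangle\lesssim(1+|z|)^k$, from which (i) follows.
Equations~(\ref{g}), (\ref{Ssmooth}) and (\ref{test}) thus hold with
$\kappa>0$ whatever the local dynamics. For $\eta=0$, conditions
(i)--(iii) remain a hypothesis on the invariant measure.

The same argument covers a Gaussian field with these modes and time
correlations $\exp(-\gamma_{\bf k}|t|^{2H})$, $\gamma_{\bf k}>0$. On the
path (\ref{path}), Eq.~(\ref{regress}) holds with $A(\cdot,0)$ in place
of $U$, $\sigma$ in the denominators and $\gamma_{\bf k}\sigma^2$ in
place of $\theta^2$. The covariance of $z$ is smooth in $s_1$ and
$\sigma$ and non-degenerate at $\sigma=0$. Every exponent $1<\gamma\le2$
is therefore realized.

For isotropic Gaussian statistics the amplitudes can be evaluated. Let
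the two components of $A$ be independent and of unit variance, and let
$\lambda_{2j}$ be the variance of their $j$th $x$ derivatives. Let $v$ be
independent of $A$, with variance $v_0^2$ per component. Given $A=A_x=0$,
the quantities $A_{xx}$, $A_{xxx}$, $A_y$ and $A_{xy}$ are independent.
Their variances per component are $\Lambda=\lambda_4-\lambda_2^2$,
$\Lambda'=\lambda_6-\lambda_4^2/\lambda_2$, $\lambda_2$ and
$\lambda_4/3$. Equation~(\ref{alpha}) gives
$\alpha=L^2v_0\Lambda^{1/2}/\pi^2$. In Eq.~(\ref{kappa}) the delta
function contributes $(2\pi\Lambda)^{-1/2}/|A_y|$ and leaves only the
component $\zeta$ of $A_{xx}$ along $A_y$. Then $\chi$ and $\beta$ are
independent Gaussians with variances $\Lambda'|A_y|^2+3\lambda_4\zeta^2$
and $v_0^2|A_y|^2$. Averaging over
$(A_y/\lambda_2^{1/2},\zeta/\Lambda^{1/2})$ in spherical coordinates, we
obtain
\begin{gather}
\kappa=\frac{3\,\Gamma(7/6)\,\Gamma(4/3)}{2\cdot12^{1/3}\,\pi^{5/2}}\,
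\frac{L^2v_0^{5/3}\,I}{\lambda_2^{2/3}\Lambda^{1/2}},\\
I=\int_0^1\!dt\,(1-t^2)^{1/3}
[\lambda_2\Lambda'(1-t^2)+3\lambda_4\Lambda t^2]^{2/3}.\nonumber
\end{gather}

A deterministic medium is smooth on the shortest time scales, but local
chaos can make its increments diffusive on longer ones. To show that this
changes the exponent, we consider a damped field driven by chaotic
oscillators on a regular $(2N+1)\times(2N+1)$ grid of sites ${\bf r}_j$,
\begin{equation}
\partial_tA=-A+D\nabla^2A
+\epsilon^{-1/2}\sum_jh_j(t/\epsilon)\,e({\bf r}-{\bf r}_j).
\label{model}
\end{equation}
Here $e({\bf r})=\sum_{\bf k}e^{i{\bf k}\cdot{\bf r}}$ is summed over the
wave vectors used above. The real and imaginary parts of the $h_j$ are a
zero-mean observable $h$ of separate copies of a chaotic flow, started
independently from its natural measure. We require that
$B(t)=\epsilon^{-1/2}\int_0^th(t'/\epsilon)\,dt'$ satisfy $\langle
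B^2\rangle\lesssim|t|$ and converge in law to a nonzero Brownian motion
as $\epsilon\to0$. This is known for typical smooth observables on the
Lorenz attractor \cite{lorenz}.

In the stationary state each Fourier amplitude of $A$ is a linear
combination of integrals
\begin{equation*}
\gamma_{\bf k}\int_0^\infty e^{-\gamma_{\bf k}t'}[B(t)-B(t-t')]\,dt',
\end{equation*}
with $\gamma_{\bf k}=1+D|{\bf k}|^2$. The variance bound controls their
tails uniformly in $\epsilon$. Any two snapshots of $A$ therefore
converge jointly in law to those of the Gaussian field above with
$H=1/2$. The number of non-degenerate zeros is bounded in terms of $N$ by
B\'ezout's theorem. It is also locally constant at almost every limiting
field, since such a field has no degenerate zeros. Hence $V(\tau)$
converges boundedly, and the band-averaged spectrum converges uniformly
on each compact range of positive frequencies \cite{bands}. The limit
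obeys Eq.~(\ref{S}) with exponents $3/2$ and $11/6$. For any prescribed
accuracy and number of decades, the deterministic medium (\ref{model})
with small enough $\epsilon$ thus has a frequency window of that width in
which $S\propto f^{-3/2}$.

These results can be compared with the simulations of
Ref.~\cite{davidsen03}. There, creations and annihilations appeared
uncorrelated when analyzed separately, and in Eq.~(\ref{g}) only their
cross-correlation carries the leading singularity. According to
Eq.~(\ref{S}), the local exponent approaches $1+H$ from below, with a
deficit that decays only as $f^{-2H/3}$. This suggests reading
$\gamma=1.9$ as an approach to $2$, the values $1.40$ and $1.43$ as an
approach to $3/2$, and $1.60$ as a crossover between the two. We have not
proved this reading. Equation~(\ref{S}) is asymptotic, the model
(\ref{model}) has no feedback of the field on the oscillators, and we
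have not shown that the WR or autocatalator fields have a diffusive
range.

In summary, under conditions (i)--(iii) the short-time fluctuations of
the defect number follow the single law (\ref{V}), in which the medium
enters only through the size of the field increments and two local
averages. Smooth dynamics gives the spectral exponents $2$ and $8/3$.
Diffusive dynamics, which local chaos can produce, gives $3/2$ and
$11/6$. Equation~(\ref{test}) can be tested from a record of $n(t)$
without tracking individual defects, provided that defect separations of
order $\tau^{1/3}$ are resolved. Chemical media and random optical fields
are natural candidates for such a test.

\begin{thebibliography}{99}
\bibitem{bands}
Let $\Psi\ge0$ be smooth and even, with compact support away from zero,
and let $\hat\Psi(t)=\int\Psi(x)e^{-ixt}dx$. The band average at
frequency $\Omega$ is $\int S(\omega)\Psi(\omega/\Omega)\,d\omega/\Omega
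=-\frac12\int V(\tau)\hat\Psi(\Omega\tau)\,d\tau$. Since $\hat\Psi$
decays faster than any power and $V$ grows at most quadratically, the
expansion of $V$ carries over term by term, including its remainder.
\end{thebibliography}

\end{document}
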